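\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}%
  {2ex \@plus 1ex \@minus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\no}{\mathcal{N}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[Small stretch factors from a single map]{Small stretch factors on punctured non-orientable surfaces from a single pseudo-Anosov map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khan, Partin and Winarski that the least entropy of a pseudo-Anosov homeomorphism of a non-orientable surface of genus $g$ with $n$ punctures has order $\frac1g$ when $n$ is fixed. All of our punctured examples come from one map of one surface, and the proof uses neither train tracks nor 3-manifolds. It also shows that the constants do not depend on $n$ once $g$ exceeds a fixed multiple of $n$.
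\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures, and $\no_{g,n}$ for the connected sum of $g$ projective planes with $n$ punctures. A pseudo-Anosov homeomorphism $\varphi$ of either surface preserves two transverse measured foliations and scales their measures by $\lambda^{\pm1}$, where $\lambda=\lambda(\varphi)>1$ is the \emph{stretch factor}. Let $\ell_{g,n}$ and $\ell'_{g,n}$ be the least values of $\log\lambda(\varphi)$ on $S_{g,n}$ and on $\no_{g,n}$ respectively. As usual, maps may permute the punctures, and maps of $S_{g,n}$ preserve orientation.

Penner \cite{Penner91} proved that $\ell_{g,0}\asymp\frac1g$, and Yazdi \cite{Yazdi} proved that $\ell_{g,n}\asymp\frac1g$ for each fixed $n$. We give a new proof of the non-orientable counterpart.

\begin{thm}[Khan--Partin--Winarski \cite{KPW}]\label{thm:main}
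For each $n\geq0$ there are constants $B_1'(n),B_2'(n)>0$ such that
\[
\frac{B_1'(n)}{g}\leq\ell'_{g,n}\leq\frac{B_2'(n)}{g}
\]
for all $g\geq3$ with $(g,n)\neq(3,0)$.
\end{thm}

The closed surface $\no_{3,0}$ has no pseudo-Anosov homeomorphisms, so $\ell'_{3,0}$ is not defined. Our argument proves the following stronger statement along the way.

\begin{thm}\label{thm:uniform}
There is an absolute constant $B$ such that, for all $n\geq0$ and $g\geq B\max\{n,1\}$,
\[
\frac{\log2}{20g}\leq\ell'_{g,n}\leq\frac Bg.
\]
\end{thm}

\paragraph{Punctured orientable surfaces}
Tsai \cite{Tsai} showed that $\ell_{g,n}\asymp\frac{\log n}{n}$ for fixed $g\geq2$, so the Euler characteristic alone does not determine the order of $\ell_{g,n}$. Yazdi \cite{Yazdi} obtained $\ell_{g,n}\asymp\frac1g$ with absolute constants when $g\geq Cn\log^2n$. Since $\ell_{g-1,2n}\leq\ell'_{g,n}$, Theorem~\ref{thm:uniform} removes the logarithms from this range when the number of punctures is even.

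\paragraph{Non-orientable surfaces}
Liechti--Strenner \cite{LS} constructed maps with small stretch factor on closed non-orientable surfaces. Khan--Partin--Winarski \cite{KPW} treat punctures by Yazdi's method. They apply Penner's construction \cite{Penner88} in genus $(14k-2)n+2$ and estimate the spectral radii of the resulting matrices. To reach the other genera they embed $\no_{3,0}$ in each mapping torus and add copies of it to the fiber. For this they develop the Thurston norm, a form of Poincar\'e duality, and oriented sums in non-orientable 3-manifolds, and they use hyperbolization and the convexity of entropy on a fibered cone. Their upper bound for large $g$ has the form $\frac{Cn}{g}$.

\paragraph{Techniques}
We start from a construction of McMullen \cite[Theorem 10.2]{McMullen}; see also Kin--Shin \cite{KS}. Lift a pseudo-Anosov map $f$ of a surface $X$ to an infinite cyclic cover, choosing a lift $h$ that moves every point far toward one end. The deck transformation then induces a pseudo-Anosov map with small stretch factor on the quotient by $h$. Proposition~\ref{prop:quotient} is a quantitative version of this statement. We prove it directly, and orientability plays no role.

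The remaining problem is to make the quotient have exactly the required genus and number of punctures. We take $f$ to be a product of powers of four Dehn twists on $\no_{5,1}$, and vary only the cover and the lift. The quotient is then glued from finite covers of three pieces of $X$, so its topology is found by counting sheets. Two of the pieces are twice-holed projective planes. They do the job of the genus two surface in Leininger--Margalit \cite{LM} and Yazdi \cite{Yazdi}, and of the copy of $\no_{3,0}$ in \cite{KPW}.

\paragraph{Outline}
Section~\ref{sec:quotient} lists the standard facts we use and proves Proposition~\ref{prop:quotient}. Section~\ref{sec:main} constructs the examples and proves both theorems.

\section{Small stretch factors from infinite cyclic covers}\label{sec:quotient}

\subsection{Curves and mapping classes}
We replace punctures by boundary components, which maps and isotopies need not fix pointwise. A closed curve is \emph{essential} if it is not homotopic to a point or into the boundary. It is \emph{periodic} under $\varphi$ if a nonzero power of $\varphi$ fixes its free homotopy class. We call a diffeomorphism pseudo-Anosov if its isotopy class is.

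Let $S$ be a compact connected surface with $\chi(S)\leq-2$. We use the following facts.

\begin{enumerate}
\item[(F1)] A diffeomorphism of $S$ with no periodic essential simple closed curve is pseudo-Anosov. This is the Nielsen--Thurston classification \cite{Thurston}; see Wu \cite{Wu} for non-orientable $S$.

\item[(F2)] If $\varphi$ is pseudo-Anosov, then no essential closed curve, simple or not, is periodic. If $c$ is essential and simple, then in any Riemannian metric the least length of a curve homotopic to $\varphi^q(c)$ grows with exponential rate $\log\lambda(\varphi)$ as $q\to\infty$ \cite{FLP,Thurston}. The non-orientable case follows by lifting to the orientation double cover.

\item[(F3)] If $g\geq3$ and $(g,n)\neq(3,0)$, then $\no_{g,n}$ has a pseudo-Anosov homeomorphism \cite{Penner88,Strenner}.

\item[(F4)] Let $S$ be orientable of genus at least two, let $\theta$ be pseudo-Anosov, and let $a,b$ be essential simple closed curves. Then $a$ and $\theta^q(b)$ \emph{fill} for all large $q$: every essential simple closed curve has positive geometric intersection number with one of them \cite{MM}.

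\item[(F5)] Let $S$ be orientable, and let $\psi$ be a product of powers of Dehn twists about disjoint, pairwise non-isotopic essential simple closed curves $a$, with exponents $e_a$ of either sign. Then all simple closed curves $b,c$ satisfy \cite[Lemma 4.2]{Ivanov}
\[
i(\psi(c),b)+i(c,b)\geq\sum_a(|e_a|-2)\,i(c,a)\,i(a,b).
\]
\end{enumerate}

\subsection{The quotient construction}
Let $X$ be a compact connected Riemannian surface with $\chi(X)\leq-2$. Let $f$ be a pseudo-Anosov diffeomorphism of $X$, and choose $L>1$ so that $f$ and $f^{-1}$ are $L$-Lipschitz.

\begin{prop}\label{prop:quotient}
Let $\wt X\to X$ be a connected infinite cyclic cover with deck group $\langle T\rangle$, and let $t:\wt X\to\RR$ be continuous with $t\circ T=t+1$. Let $h$ be a lift of $f$ that commutes with $T$ and satisfies $t\circ h\geq t+m$ for some $m>0$. Then $Z=\wt X/\langle h\rangle$ is a compact connected surface. If $\chi(Z)\leq-2$, the map $\tau:Z\to Z$ induced by $T$ is pseudo-Anosov, and
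\[
\log\lambda(\tau)\leq\frac{\log L}{m}.
\]
\end{prop}

The proof combines the usual argument that a pseudo-Anosov mapping torus is atoroidal with a weighted sum of metrics, like the one that defines an adapted metric in hyperbolic dynamics.

\begin{proof}
Since $t\circ h\geq t+m$, the group $\langle h\rangle$ acts freely and properly discontinuously. The function $t$ is proper, and $t\circ h-t$ is $T$-invariant and hence bounded. So every orbit meets a fixed compact set, and $Z$ is a compact connected surface.

\smallskip
\emph{The map $\tau$ is pseudo-Anosov.} Because $f$ has infinite order, $T$ and $h$ form a basis of a group isomorphic to $\ZZ^2$. Let $\Gamma$ consist of all lifts of its elements to the universal cover $U$ of $\wt X$. The lifts of powers of $T$ form the subgroup $\pi_1(X)$, and the lifts of powers of $h$ form $\pi_1(Z)$. Both subgroups are normal, with quotient $\ZZ$.

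Suppose that a nontrivial element $\alpha\in\pi_1(Z)$ represents a curve that is periodic under $\tau$. Then some lift $\beta\in\Gamma$ of a nonzero power of $\tau$ commutes with $\alpha$. Since $\alpha$ has infinite order and $\beta$ has infinite order modulo $\pi_1(Z)$, we have $\langle\alpha,\beta\rangle\cong\ZZ^2$. This group does not embed in $\Gamma/\pi_1(X)$, so it contains a nontrivial element $\gamma\in\pi_1(X)$. It does not embed in $\pi_1(X)$ either, so it contains a lift of a nonzero power of $f$. That lift commutes with $\gamma$, so $\gamma$ represents a curve that is periodic under $f$.

By (F2), this curve is homotopic into $\partial X$. Hence $\gamma$ preserves exactly one component of $\partial U$, namely its axis for a hyperbolic metric on $X$ with geodesic boundary. As $\alpha$ commutes with $\gamma$, it preserves that component too, so its curve is homotopic into $\partial Z$. Thus $\tau$ has no periodic essential curve, and (F1) applies.

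\smallskip
\emph{The stretch factor.} Pull the metric of $X$ back to $\wt X$ and fix $\mu>L^{1/m}$. For a tangent vector $\xi$ at $p\in\wt X$, set
\[
\|\xi\|^2=\sum_{q\in\ZZ}\mu^{-2|t(h^q(p))|}\,|dh^q(\xi)|^2 .
\]
We have $|t(h^q(p))|\geq m|q|-|t(p)|$ and $|dh^q(\xi)|\leq L^{|q|}|\xi|$. So the series converges locally uniformly and defines a continuous Riemannian metric. This metric is $h$-invariant and descends to $Z$, where it is bi-Lipschitz to a smooth metric.

The map $T$ commutes with $h$, preserves $|\cdot|$, and changes $|t|$ by at most $1$. Comparing the series term by term gives $\|dT(\xi)\|\leq\mu\|\xi\|$. Therefore $\tau$ is $\mu$-Lipschitz, and $\lambda(\tau)\leq\mu$ by (F2). Now let $\mu$ decrease to $L^{1/m}$.
\end{proof}

\section{Minimal stretch factors for punctured non-orientable surfaces}\label{sec:main}

We obtain the lower bounds as in \cite{KPW}. A pseudo-Anosov homeomorphism of $\no_{g,n}$ lifts, together with its foliations, to an orientation-preserving pseudo-Anosov homeomorphism of $S_{g-1,2n}$ with the same stretch factor. Penner's inequality $\ell_{g,n}\geq\frac{\log2}{12g-12+4n}$ \cite{Penner91} therefore gives
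\begin{equation}\label{eq:lower}
\ell'_{g,n}\geq\ell_{g-1,2n}\geq\frac{\log2}{12g+8n}.
\end{equation}

For the upper bounds, Steps 1 and 2 construct a surface $X$ and a map $f$ that depend on neither $g$ nor $n$. Step 3 chooses the cover and the lift, Step 4 identifies the quotient, and Step 5 chooses the parameters.

\subsection*{Step 1: Constructing the surface}

Take the torus $(\RR/\ZZ)^2$ with coordinates $(x,y)$, and cut it into six annuli along circles on which $y$ is constant. Call every second annulus a \emph{band}. In the interiors of the other three, form connected sums with a M\"obius strip, a projective plane, and a projective plane, respectively. Call the resulting pieces $X_0,X_1,X_2$ and the whole surface $X$. Then $X\cong\no_{5,1}$, the boundary $\partial X$ lies in $X_0$, and
\[
\chi(X_0)=-2,\qquad\chi(X_1)=\chi(X_2)=-1.
\]

Collapsing each of the three added summands to a point gives a map from $X$ to the torus, which we take to be the identity on the bands. We write $x,y:X\to\RR/\ZZ$ for its coordinates. Collapsing instead everything outside the M\"obius summand, and projecting the M\"obius strip to its core, gives a third map $z:X\to\RR/\ZZ$. It is constant outside $X_0$. On $\partial X$, suitably oriented, $z$ has degree $2$ while $x$ and $y$ are constant.

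\subsection*{Step 2: Constructing the map}

Let $r:X\to[-5,6]$ be a smooth function that depends only on $y$ in the bands and satisfies
\[
r=0\text{ on }X_0,\qquad r=6\text{ on }X_1,\qquad r=-5\text{ on }X_2.
\]
These values are chosen because they differ pairwise by at least $5$, and $6-5=1$. Let $\phi:X\to X$ be the identity on $X_0\cup X_1\cup X_2$ and the map $(x,y)\mapsto(x+r,y)$ on the bands. On all of $X$ we have
\begin{equation}\label{eq:phi}
x\circ\phi=x+r,\qquad y\circ\phi=y,\qquad z\circ\phi=z\pmod 1.
\end{equation}
The map $\phi$ is a product of powers of Dehn twists about the cores of the bands, with exponents of absolute value $6$, $11$ and $5$.

Let $\wh X$ be the orientation double cover of $X$, and let $\mathcal A$ be the preimage of the three cores. Choose a curve in $X$ that bounds a one-holed torus. Let $s$ be its image under a high power of any pseudo-Anosov map of $X$, which exists by (F3), and let $\mathcal B$ be the preimage of $s$ in $\wh X$. By (F4), we may assume that each component of $\mathcal A$ fills $\wh X$ with each component of $\mathcal B$. In particular, each component of $\mathcal A$ has positive intersection number with each component of $\mathcal B$.

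Let $\sigma$ be the fifth power of a Dehn twist supported in an annular neighborhood $V$ of $s$, and define
\[
f=\phi\circ\sigma.
\]
The next lemma is a standard argument about large twists; compare Fathi \cite{Fathi} and Hamidi-Tehrani \cite{HT}.

\begin{lem}\label{lem:pA}
The map $f$ is pseudo-Anosov.
\end{lem}

\begin{proof}
The maps $\phi$ and $\sigma$ lift to multitwists $\wh\phi$ and $\wh\sigma$ about $\mathcal A$ and $\mathcal B$, with all exponents at least $5$ in absolute value. The components of $\mathcal A$ are essential and pairwise non-isotopic, since the complementary pieces have negative Euler characteristic. The same holds for $\mathcal B$.

If $f$ is not pseudo-Anosov, then by (F1) it has a periodic essential simple closed curve. A component $c$ of the preimage of this curve is essential and is periodic under $\wh f=\wh\phi\circ\wh\sigma$. Put $a_q=i(\wh f^q(c),\mathcal A)$ and $b_q=i(\wh f^q(c),\mathcal B)$. The intermediate curve $\wh\sigma\wh f^q(c)$ has intersection number $a_{q+1}$ with $\mathcal A$ and $b_q$ with $\mathcal B$. Applying (F5) to $\wh\sigma$ and then to $\wh\phi$ gives
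\[
a_{q+1}+a_q\geq3b_q,\qquad b_{q+1}+b_q\geq3a_{q+1}.
\]
Summing over a period yields $2\sum a_q\geq3\sum b_q$ and $2\sum b_q\geq3\sum a_q$. Hence every $a_q$ and $b_q$ is zero. This is impossible, because $\mathcal A$ and $\mathcal B$ fill.
\end{proof}

Fix a Riemannian metric on $X$ and a Lipschitz constant $L>1$ for $f^{\pm1}$.

\subsection*{Step 3: Choosing the cover and the lift}

The curve $s$ bounds a one-holed torus, so the restrictions of $x,y,z$ to $V$ are null-homotopic. We can therefore fix continuous functions $\bar x,\bar y,\bar z:X\to\RR$ that agree with $x,y,z$ modulo $1$ on $V$. Define the absolute constant
\[
D=48+2\bigl(\max|\bar z|+8\max|\bar x|+\max|\bar y|\bigr).
\]

Now let $n,j,k$ be integers with
\begin{equation}\label{eq:parameters}
n\geq1,\qquad0\leq j<8n,\qquad k\geq2Dn.
\end{equation}
Define $w:X\to\RR$ and $v:X\to\RR/\ZZ$ by
\[
w=n\bar z+j\bar x+\bar y,\qquad v=nz+jx+y-w.
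\]
Then $v$ vanishes on $V$, so $v\circ\sigma=v$. By \eqref{eq:phi},
\[
v\circ\phi=v+\delta\pmod 1,\qquad\text{where }\delta=jr+w-w\circ\phi.
\]
The real-valued function $\delta$ satisfies $|\delta|\leq Dn\leq k/2$. It equals $0$, $6j$ and $-5j$ on $X_0$, $X_1$ and $X_2$ respectively.

Consider the infinite cyclic cover
\[
\wt X=\{(p,t)\in X\times\RR\mid v(p)=t\bmod1\},\qquad T(p,t)=(p,t+1).
\]
It is connected, because $v$ has degree one on a loop that avoids the added summands and goes once around the torus in the $y$-direction. The maps $\sigma$ and $\phi$ have lifts
\[
\wt\sigma(p,t)=(\sigma(p),t),\qquad h_0(p,t)=(\phi(p),\,t+k+\delta(p)),
\]
both of which commute with $T$. Thus $h=h_0\circ\wt\sigma$ is a lift of $f$ that commutes with $T$. Both $h_0$ and $h$ increase $t$ by at least $k/2$.

\subsection*{Step 4: Identifying the quotient}

\begin{lem}\label{lem:topology}
The surface $Z=\wt X/\langle h\rangle$ is non-orientable, has $\gcd(k,2n)$ boundary components, and has Euler characteristic $-4k-j$.
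\end{lem}

\begin{proof}
We first show that $Z$ is homeomorphic to $Z_0=\wt X/\langle h_0\rangle$. Let
\[
C=\{t=\tfrac12\},\qquad W=\{t\geq\tfrac12\}\cap h\bigl(\{t\leq\tfrac12\}\bigr).
\]
Along each orbit of $h$, the coordinate $t$ increases strictly from $-\infty$ to $\infty$. So an orbit meets the compact set $W$ exactly once, unless it contains a point of $C$. In that case it meets $W$ in this point and its image under $h$. Hence $Z$ is obtained from $W$ by gluing $C$ to $h(C)$ via $h$. The same description holds for $Z_0$, with $h_0$ in place of $h$.

The map $\wt\sigma$ preserves $t$. It also fixes $C$ pointwise, because $t$ is an integer at every point above $V$. Therefore $h$ and $h_0$ give the same set $W$ and the same gluing, and $Z\cong Z_0$.

Above $X_0$, $X_1$ and $X_2$, the map $h_0$ equals $T^k$, $T^{k+6j}$ and $T^{k-5j}$. The corresponding parts of $Z_0$ are therefore covers of these pieces, possibly disconnected, with $k$, $k+6j$ and $k-5j$ sheets. The parts of $Z_0$ that come from the bands have Euler characteristic zero. Indeed, they inherit the $\phi$-invariant vector field $\partial/\partial x$, which is nowhere zero and tangent to their boundary. All of these parts are glued along circles, so
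\[
\chi(Z_0)=-2k-(k+6j)-(k-5j)=-4k-j.
\]

The boundary of $Z_0$ is $\{(p,t)\in\partial X\times\RR/k\ZZ\mid v(p)=t\bmod 1\}$. Since $v$ has degree $2n$ on $\partial X$, this has $\gcd(k,2n)$ components. Finally, $v$ has degree zero on the core of the crosscap in $X_1$. That core lifts to a one-sided closed curve in $\wt X$, so $\wt X$ and its quotient are non-orientable.
\end{proof}

\subsection*{Step 5: Reaching every genus}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The lower bound follows from \eqref{eq:lower} once $g\geq n$. For the upper bound, first let $n\geq1$ and $g\geq16Dn$. Dividing $g-3n-2$ by $8n$ with remainder, we can write
\[
g+n-2=4k+j,\qquad k\text{ an odd multiple of }n,\qquad0\leq j<8n.
\]
Then $4k\geq g-8n\geq g/2$. So $k\geq g/8\geq2Dn$, and \eqref{eq:parameters} holds. By Lemma~\ref{lem:topology}, the surface $Z$ is non-orientable, with $n$ boundary components and Euler characteristic $2-g-n$. Thus $Z\cong\no_{g,n}$. Lemma~\ref{lem:pA} and Proposition~\ref{prop:quotient}, with $m=k/2$, give
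\[
\ell'_{g,n}\leq\frac{2\log L}{k}\leq\frac{16\log L}{g}.
\]

For closed surfaces, replace the M\"obius strip in Step 1 by a Klein bottle and take $z=0$. Then $X\cong\no_{6,0}$, and $\chi(X_0)$ is still $-2$. Steps 2--4, with the parameter $n$ set to $1$, go through with new absolute constants $D$ and $L$, except that $Z$ now has empty boundary. For $g\geq16D$, write $g-2=4k+j$ with $0\leq j<4$. Then $k\geq g/8\geq 2D$ and $Z\cong\no_{g,0}$, and the same estimate holds. Take $B$ to be the larger of the two values of $16\max\{D,\log L\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower} we may take $B_1'(n)=\frac{\log2}{12+8n}$. For fixed $n$, Theorem~\ref{thm:uniform} gives $g\,\ell'_{g,n}\leq B$ for all but finitely many $g$. For the remaining $g\geq3$ with $(g,n)\neq(3,0)$, the number $g\,\ell'_{g,n}$ is finite by (F3). Let $B_2'(n)$ be the largest of $B$ and these finitely many numbers.
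\end{proof}

\end{document}
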